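\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{introdefn}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\cb}{\operatorname{cb}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{The Birational Structure of Noetherian Sheaf Algebras}
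\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the function field of a noncommutative projective variety fibred over a commutative variety in characteristic zero, for base and fibre of any dimension. If the generic fibre is a geometrically noetherian domain then, up to Morita equivalence and a finite change of base, the function field is built from a central part, a foliation, and a virtually abelian group of automorphisms. No growth hypothesis is needed. The proof rests on a structure theorem for locally compact groups generated by a well-quasi-ordered cone.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

This paper gives a structure theorem for noncommutative projective varieties which are fibred over a commutative variety $X$. We begin by recalling the one class of such fibrations that is well understood. A {\it sheaf bimodule} is a coherent sheaf on $X\times X$ whose support is finite over both factors.

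\begin{thm}[Van den Bergh \cite{vdb}] \label{thm.vdb}
If $X$ is smooth and $\mathcal{E}$ is a locally free sheaf bimodule of rank two, then the noncommutative symmetric algebra of $\mathcal{E}$ is noetherian.
\end{thm}

The resulting noncommutative $\mathbb{P}^1$-bundles supply the ruled surfaces in Artin's conjectural birational classification \cite{artin}, \cite{sv}. Chan and Nyman \cite{cn} study the converse problem of recognizing them. Bimodules are the natural language here because of Nyman's Eilenberg-Watts Theorem \cite{nyman}: an exact functor between categories of quasi-coherent sheaves which commutes with direct limits is tensoring with a sheaf on the product.

In higher rank the construction of Theorem \ref{thm.vdb} no longer generalizes the projective bundle, as is pointed out in \cite{vdb}. One is left with the general notion of a {\it sheaf algebra}, that is, a graded algebra $\cA=\mathcal{O}_X\oplus\cA_1\oplus\cdots$ in the monoidal category of sheaf bimodules. Its {\it generic fibre} is a graded ring
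$$
A=K\oplus A_1\oplus A_2\oplus\cdots
$$
in which the field $K=k(X)$ need not be central. If $A$ is an Ore domain with graded quotient ring $Q$, the {\it function field} of the fibration is the division ring $D=Q_0$.

\begin{question}
What are the function fields of noetherian sheaf algebras? In which ways can the base fail to be central?
\end{question}

Differential operators along a foliation give one way. The following example gives another.

\begin{example} \label{example.pn}
Let $L=k(a_0,\ldots,a_d)$ and let $t_i$ be the automorphism adding $1$ to $a_i$. Let $A$ be the ring of $S_{d+1}$-invariants in the skew polynomial ring $L[t_0,\ldots,t_d]$. Then $A$ is a noetherian domain, $A_0=K=L^{S_{d+1}}$, and $A_n$ has dimension $\binom{n+d}{d}$ on both sides. Thus $A$ is a noncommutative $\mathbb{P}^d$ over $K$, governed by the group $\bZ^{d+1}\rtimes S_{d+1}$.
\end{example}

We will show that there are essentially no other ways. To state the result we fix conventions which remain in force throughout.

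We let $k$ be a field of characteristic zero, $K$ a finitely generated extension of $k$, and $\Kb$ an algebraic closure of $K$. The field $k$ acts centrally on all rings and bimodules. A {\it graded domain over $K$} is an $\mathbb{N}$-graded domain $A\neq K$ with $A_0=K$. It is {\it geometrically noetherian} if $A\otimes_k\Kb$ is right noetherian. We write $\dim A_n$ for the left dimension over $K$. A field $k\subset L\subset\Kb$ is {\it commensurable} with $K$ if $KL$ is finite over both $K$ and $L$.

\begin{introdefn}
Let $\Delta$ be a division ring whose centre contains $L$. A {\it ring of differential operators of rank $r$ over $(\Delta,L)$} is a ring
$$
B=\bigoplus_{\alpha\in\mathbb{N}^r}\Delta x_1^{\alpha_1}\cdots x_r^{\alpha_r}
$$
in which $[x_i,\Delta]\subset\Delta$, $[x_i,x_j]\in\Delta$, and $[x_i,\lambda_j]=\delta_{ij}$ for some $\lambda_1,\ldots,\lambda_r\in L$.
\end{introdefn}

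The derivations $[x_i,-]$ span a foliation of rank $r$ on the centre of $\Delta$. Our main result is proved in Section \ref{section.structure}.

\begin{thm} \label{thm.main}
Let $A$ be a geometrically noetherian graded domain over $K$, with function field $D$. Then there exist
\begin{itemize}
\item a field $L$ commensurable with $K$,
\item a finitely generated virtually abelian group $\Gamma\subset\Aut_k L$, of rank $s$, and
\item a ring $B$ of differential operators of rank $r$ over some pair $(\Delta,L)$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item For some $m$, the ring $M_m(D)$ is the classical quotient ring of a crossed product $B*\Gamma$ which induces the given action of $\Gamma$ on $L$.
\item The number $\limsup_n (\dim A_n)/n^{r+s}$ is positive. It is finite if and only if $\dim_L\Delta<\infty$, and this holds if and only if the centralizer of $K$ in $D$ is finite-dimensional over $K$.
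\end{enumerate}
\end{thm}

Over $\mathbb{C}$ the theorem applies to every noetherian sheaf algebra whose generic fibre is a domain, and $\Gamma$ acts biregularly.

\begin{cor} \label{cor.global}
Let $k$ be uncountable and algebraically closed, let $X$ be a normal quasi-projective variety, and let $\cA$ be a right noetherian sheaf algebra on $X$ whose generic fibre $A\neq k(X)$ is a domain. Then Theorem \ref{thm.main} applies to $A$. Moreover, there are finite surjections of normal varieties $X\leftarrow X'\rightarrow Y$ with $L=k(Y)$ and $\Gamma\subset\Aut Y$.
\end{cor}

The theorem does not describe $\Delta$, the part over which the base is central. When $K=k$ one has $\Delta=D$, so this is the absolute classification problem. At the other extreme, when $K$ is a maximal subfield of $D$, the ring $\Delta$ is finite-dimensional over $L$ and $A$ has polynomial growth of integer degree. Stephenson and Zhang \cite{sz} proved that noetherian connected graded algebras have subexponential growth, leaving open whether the growth is polynomial. Part (2) settles the analogous question over a non-central maximal subfield.

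Two things could go wrong in part (1). The correspondences supporting $\cA$ might generate an infinite tower of covers of $X$, as Hecke correspondences on a modular curve do. Even if they do not, they might generate a large group. Both possibilities are excluded by the following result (Theorem \ref{thm.cone}).

\begin{thm} \label{thm.introcone}
Let $G$ be a locally compact group with a compact open subgroup $W$ and a homomorphism $\deg:G\rightarrow\bZ$. Suppose $G$ is generated by a submonoid $S$ such that
\begin{enumerate}
\item[(C1)] $S_{\leq 0}=W$, and each $S_{\leq n}=\{g\in S:\deg g\leq n\}$ is compact,
\item[(C2)] every sequence $g_1,g_2,\ldots$ in $S$ has terms with $g_j\in g_iS$ and $i<j$, and
\item[(C3)] the number of cosets $Wg$ in $S_{\leq n}$ grows subexponentially.
\end{enumerate}
Then $G$ has a compact open normal subgroup with finitely generated virtually abelian quotient.
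\end{thm}

We now discuss related work. The description of $K$-bimodules by embeddings $K\rightarrow\Kb$ is developed by Nyman and Pappacena \cite{np}. Hart and Nyman \cite{hn} use it as a step towards classifying function fields in rank two. Futorny and Ovsienko \cite{fo} study subrings of invariants in skew monoid rings, such as Example \ref{example.pn}. For them the field $L$ and its automorphisms are given, whereas our task is to produce them. For discrete groups, conclusions like that of Theorem \ref{thm.introcone} are known if the group is assumed polycyclic-by-finite \cite{jo}, or if the monoid algebra is assumed noetherian of finite GK-dimension \cite{gjo}. Our use of walls is inspired by Sageev \cite{sageev} and by the algebraic torus theorem of Dunwoody and Swenson \cite{ds}, but we do not use their results.

Section \ref{section.applications} contains two complements. We show that every foliation, together with every split virtually abelian group preserving it, occurs in Theorem \ref{thm.main} (Proposition \ref{prop.converse}). We also list the function fields in relative dimension one (Corollary \ref{cor.curves}). Over a curve, either the centre is transcendental or one finds only the familiar function fields of noncommutative ruled surfaces.

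\section{Generic Fibres}

In this section we pass from functors and sheaves to graded rings, and we bound the growth of these rings. Here $X$ is an integral separated $k$-scheme of finite type with generic point $\eta$ and function field $K$. The first lemma shows that an algebra made of the exact functors of \cite{nyman} has a generic fibre, provided the functors preserve coherence. It is not needed later.

\begin{lemma}
Let $F$ be an exact $k$-linear endofunctor of ${\sf Qcoh}\,X$ which commutes with direct limits and preserves coherence. Then $F(\mathcal{M})_\eta\cong\mathcal{M}_\eta\otimes_KV$ naturally in $\mathcal{M}$, for a $K$-bimodule $V$ of finite right dimension.
\end{lemma}

\begin{proof}
The rank of $F(\mathcal{M})$ is additive on coherent sheaves. Choose a nonzero ideal $\mathcal{I}$ minimizing it. Then it vanishes on $\mathcal{I}/\mathcal{I}\mathcal{J}$ for every nonzero ideal $\mathcal{J}$, and this sheaf has support $V(\mathcal{J})$. A Serre subcategory of coherent sheaves is determined by the supports of its objects \cite{gabriel}. Hence $F(-)_\eta$ kills all torsion sheaves, and so it factors through $\mathcal{M}\mapsto\mathcal{M}_\eta$. Now apply the classical Eilenberg-Watts Theorem, and note that $V=F(\mathcal{O}_X)_\eta$.
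\end{proof}

The next lemma uses an argument of Bell \cite{bell}.

\begin{lemma} \label{lemma.uncountable}
If $k$ is uncountable and algebraically closed and $\cA$ is a right noetherian sheaf algebra on $X$ with generic fibre $A$, then $A\otimes_kF$ is right noetherian for every field $F\supset k$.
\end{lemma}

\begin{proof}
A graded right ideal of $A\otimes_kF$ is determined by its preimage in $\cA\otimes_kF$, so it suffices to exclude a strictly ascending sequence of graded submodules of the latter. The pair $(X,\cA)$ is defined over a countable subfield $k_0\subset k$. Such a sequence would be defined over a countable extension of $k_0$. This extension embeds in $k$ over $k_0$, and base change gives a strictly ascending sequence in $\cA$.
\end{proof}

Let $A$ be a geometrically noetherian graded domain over $K$. By faithful flatness $A$ is right noetherian. So it is generated in finitely many degrees, and each $A_n$ has finite right dimension. A composition factor of the bimodule $A_n$ is a finitely generated field over $k$ containing two copies of $K$. It is finite over one copy, hence over the other. Thus the left dimension is finite as well. Finally, the $\Kb$-$A$-bimodule $\Kb\otimes_KA$ is noetherian, being cyclic over $\Kb\otimes_kA$.

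The proof of the following lemma is that of \cite{sz}.

\begin{lemma} \label{lemma.subexp}
The left and right dimensions of $A_n$ grow subexponentially. Consequently $A$ is a graded Ore domain on both sides.
\end{lemma}

\begin{proof}
Let $d_n$ be either dimension and suppose $d_n/c^n$ is unbounded for some $c>1$. Choose $l_1<l_2<\cdots$ at which $d_n/c^n$ reaches a new maximum, with $\sum c^{-l_i}<1$. Then $d_{l_i}>\sum_{j<i}d_{l_i-l_j}$.

For right dimensions we can therefore choose $a_i\in A_{l_i}$ outside $\sum_{j<i}a_jA$, a contradiction. For left dimensions we build subbimodules $M_i=M_{i-1}+\Kb\xi_iA$ of $\Kb\otimes_KA$, starting from $M_0=0$. Here $\xi_i$ has degree $l_i$ and is a nonzero eigenvector for the right action of $K$ modulo $M_{i-1}$. Then $(M_i/M_{i-1})_{l_i+n}$ has dimension at most $d_n$ over $\Kb$, so the construction never stops. This is again a contradiction.

If $Aa\cap Ab=0$ for nonzero homogeneous $a,b$ of degree at most $e$, then $\dim A_{\leq n+e}\geq2\dim A_{\leq n}$ for all $n$, which is impossible. The other side is the same.
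\end{proof}

\section{Well-Quasi-Ordered Cones} \label{section.cones}

This section is devoted to the proof of Theorem \ref{thm.introcone}. We call a triple $(G,W,S)$ satisfying its hypotheses a {\it cone}.

\subsection{Preliminaries}

\begin{defn}
A locally compact group is {\it crystallographic} if it has a compact open normal subgroup with finitely generated virtually abelian quotient. Its {\it rank} is the rank of this quotient.
\end{defn}

An open subgroup of a crystallographic group is crystallographic, and it has finite index exactly when it has full rank. A crystallographic group has a largest compact normal subgroup, which is characteristic. It follows that a group with an open crystallographic subgroup of finite index is crystallographic.

Let $(G,W,S)$ be a cone with $S\neq W$. Applying (C2) to the sequence $a^ib$ shows that
\begin{equation} \label{eqn.conj}
\mbox{for all $a,b\in S$ there is a $j\geq1$ with $b^{-1}a^jb\in S$.}
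\end{equation}
Hence $G=SS^{-1}$. By (C3), $Sa\cap Sb$ is never empty, so $G=S^{-1}S$ as well. By (C2), $S$ is generated by $S_{\leq e}$ for some $e$. An open subgroup of finite index is generated by its intersection with $S$, since $ab^{-1}=(ab^{j-1})b^{-j}$. It therefore inherits the structure of a cone.

We call the elements of $P=G/W$ {\it vertices}, and we write $o$ for the vertex $W$. We order $P$ by $gW\leq hW$ if $g^{-1}h\in S$. Any two vertices have an upper bound and a lower bound. By (C2), a set of vertices which is bounded below has finitely many minimal elements. An {\it edge} is a pair $v<v'$ whose degrees differ by at most $e$. There are finitely many $G$-orbits of edges, and vertices $v\leq v'$ are joined by an ascending path of edges.

An {\it ideal} is a nonempty subset of $P$ which is closed downwards and in which any two elements have an upper bound. It {\it cuts} an edge if it contains exactly one end, and it {\it separates} two vertices if it contains exactly one of them. Let $\mathcal{I}\subset\{0,1\}^P$ consist of the ideals and the empty set.

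\begin{lemma}
The space $\mathcal{I}$ is compact and countable.
\end{lemma}

\begin{proof}
Two vertices have finitely many minimal upper bounds, so the defining conditions are closed. An ideal containing $v$ is determined by the vertices above $v$ which it omits, hence by the finitely many minimal ones. Since $P$ is countable, so is $\mathcal{I}$.
\end{proof}

Thus each $I\in\mathcal{I}$ has a Cantor-Bendixson rank $\cb(I)$, and each nonempty closed subset of $\mathcal{I}$ has a finite nonempty set of points of maximal rank. We prove Theorem \ref{thm.introcone} by induction on the ordinal $\cb(P)$. For the rest of the section we assume it for all cones with a smaller value.

\subsection{Construction of Walls}

The ideals cutting a given edge form a closed set, and every ideal other than $P$ cuts an edge. So we may choose an ideal $y\neq P$ whose rank is maximal among such ideals. We call the translates $gy$ {\it walls}. Each edge is cut by finitely many walls, so any two vertices are separated by finitely many walls. Every finite set of vertices lies in some wall. Hence $P$ is a limit of walls, and $\cb(P)>\cb(y)$.

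We write $H_w$ for the stabilizer of a wall $w$, and $H=H_y$. The group $H$ is closed and contains a subgroup of finite index in the stabilizer of an edge, so it is open. Since $G$ has finitely many orbits on pairs consisting of a wall and an edge it cuts, $H$ has finitely many orbits on the edges cut by $y$. The lower ends of these edges are cofinal in $y$. Therefore a single $H$-orbit is cofinal in $y$. After translating $y$ we assume this orbit is $Ho$.

\begin{lemma} \label{lemma.stabilizer}
The group $H$ is crystallographic.
\end{lemma}

\begin{proof}
Since $Ho$ is directed, $H\cap S$ generates $H$. So $(H,H\cap W,H\cap S)$ is a cone with vertex set $Ho$. Send an ideal $J$ of $Ho$ to its downward closure in $P$. This map is injective. It is continuous, because $v$ lies in the image of $J$ exactly when $J$ contains one of the finitely many minimal elements of $\{v'\in Ho:v'\geq v\}$. A continuous injection cannot lower Cantor-Bendixson rank, and $Ho$ maps to $y$. Hence $Ho$ has rank at most $\cb(y)<\cb(P)$ in its own space of ideals, and the inductive hypothesis applies.
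\end{proof}

Let $\rho$ be the rank of $H$. Choose open normal subgroups $N\subset\Lambda$ of $H$, with $N$ compact, $\Lambda$ of finite index, and $\Lambda/N\cong\bZ^\rho$. Note that $\Lambda$ commensurates every open subgroup of $H$. Choose $a_1,\ldots,a_l\in\Lambda\cap S$ whose images generate the image of the monoid $\Lambda\cap S$ in $\Lambda/N$. They also generate $\Lambda/N$ as a group. Put
$$
z=a_1\cdots a_l.
$$

\begin{lemma} \label{lemma.cofinal}
The vertices $z^jo$ are cofinal in $y$.
\end{lemma}

\begin{proof}
Let $y'\subset y$ be the ideal they generate. If $h\in H\cap S$, some power of $h$ lies in $\Lambda$, so $hS$ meets $Nz^j$ for some $j$. Hence $y$ is the union of the $N$-translates of $y'$. There are finitely many of these, since a countable orbit of a compact group is finite. As $y$ is directed it equals one of them, and so $y=y'$.
\end{proof}

\subsection{Crossing}

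An element $g\in G$ is {\it positive at $v_0$} if $gv_0\geq v_0$, and {\it positive} if it is positive at some vertex. A positive element $g$ {\it crosses} a wall $w$ if, for every vertex $v$, we have $g^jv\in w$ for $j\ll0$ and $g^jv\notin w$ for $j\gg0$. For a set $\cZ$ of walls we put
$$
n_\cZ(v,v')=\#\{w\in\cZ:v\in w,\ v'\notin w\}-\#\{w\in\cZ:v\notin w,\ v'\in w\}.
$$
This number is additive along paths and is non-negative if $v\leq v'$.

\begin{lemma} \label{lemma.basic}
\begin{enumerate}
\item Let $g$ be positive at $v_0$ and let $w$ have infinite $\langle g\rangle$-orbit. Then $g^jv\notin w$ for every $v$ and $j\gg0$. If $g^jv\in w$ for some $v$ and infinitely many $j$, then $g$ crosses $w$.
\item If $g$ is positive at $v_0$, it crosses $w$ exactly when $w$ contains some but not all of the $g^jv_0$. The walls it crosses form finitely many $\langle g\rangle$-orbits.
\item On the stabilizer of $\cZ$, the number $\phi_\cZ(g)=n_\cZ(v,gv)$ is independent of $v$ and defines a homomorphism. It vanishes if $g$ has only finite orbits on $\cZ$. If $g$ is positive, it is the number of orbits in $\cZ$ crossed by $g$.
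\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only finitely many of the walls $g^{-j}w$ separate two given vertices $v,v'$. So $g^jv$ and $g^jv'$ lie on the same side of $w$ for $|j|\gg0$. Choose $v'\geq v_0$ outside $w$. The vertices $g^jv'$ with $j\geq0$ lie above $v_0$, so (C2) gives $g^pv'\geq v'$ for some $p\geq1$. Then $g^{pj}v'\notin w$ for all $j\geq0$. Both assertions now follow because the sequence $g^jv_0$ is increasing.

(2) A wall containing some but not all of the $g^jv_0$ has infinite orbit, so (1) applies. Each crossed orbit has exactly one member separating $v_0$ from $gv_0$.

(3) The first assertion follows from additivity, and the last from the proof of (2). A wall separating $v$ from $g^jv$ lies in the orbit of a wall separating $v$ from $gv$. So if all orbits on $\cZ$ are finite, then $j\phi_\cZ(g)$ is bounded.
\end{proof}

Two walls are {\it parallel} if their stabilizers are commensurable.

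\begin{lemma} \label{lemma.dichotomy}
A wall $w$ containing $o$ is crossed by $z$ or is parallel to $y$.
\end{lemma}

\begin{proof}
If $z$ does not cross $w$, then $w$ contains all $z^jo$, so $y\subset w$ by Lemma \ref{lemma.cofinal}. By Lemma \ref{lemma.basic}(1), a power of each $a_i$ fixes $w$. Thus $H\cap H_w$ has rank $\rho$, and so it has finite index in both groups.
\end{proof}

\begin{lemma} \label{lemma.symmetry}
Suppose $z$ crosses $w=gy$. Then $z$ crosses every wall in $\Lambda w$, the group $M=H\cap H_w$ has rank $\rho-1$, and $gzg^{-1}$ crosses $y$.
\end{lemma}

\begin{proof}
For $h\in\Lambda$ we have $h^{-1}z^jv\in z^j(Nh^{-1}v)$, and $Nh^{-1}v$ is finite. This proves the first assertion. Thus $\Lambda w$ is a finite union of infinite $\langle z\rangle$-orbits, which proves the second. We prove the third in two steps.

{\it Step 1: We show that some $H_w$-orbit meets $y$ in infinitely many $M$-orbits.} Suppose not. Then those upper ends of edges cut by $w$ which lie in $y$ are contained in $MF\subset HF$, for some finite set $F$ of vertices. Let $v\in y$. For large $j$ the vertex $z^jv$ lies in $y$ but not in $w$. An ascending path from $w$ to $z^jv$ shows that $z^jv$, and hence $v$, lies above a vertex of $HF$. Every vertex lies above a vertex of $y$, so every vertex lies above a vertex of $HF$.

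Translating by $g$, every vertex lies above a vertex of $H_wgF$. In particular every vertex of $y$ lies above a vertex of $y\cap H_wgF$, which by assumption is a finite union of $M$-orbits. The function $f(v)=n_{\Lambda w}(o,v)$ is increasing. It is invariant under $M\cap\Lambda$ by Lemma \ref{lemma.basic}(3), since $\Lambda$ commensurates $M$. Hence $f$ is bounded below on $y$. But $f(z^jo)\rightarrow-\infty$ as $j\rightarrow-\infty$, a contradiction.

{\it Step 2: We complete the proof.} Since $M$ has rank $\rho-1$, the wall $y$ has infinite orbit under $h=ga_ig^{-1}$ for some $i$. Each $H_w$-orbit is then a finite union of sets $M\langle h\rangle v$. By Step 1 and Lemma \ref{lemma.basic}(1), $h$ crosses $y$. Let $\cZ=g\Lambda g^{-1}y$. The homomorphism $\phi_\cZ$ is non-negative on each $ga_jg^{-1}$ and positive on $h$. So $gzg^{-1}$ crosses some wall in $\cZ$. By the first assertion, conjugated by $g$, it crosses all of them.
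\end{proof}

The following counting argument is the heart of the proof.

\begin{prop} \label{prop.commensurate}
If $z$ crosses $w=gy$, then some positive power of $z'=gzg^{-1}$ commensurates $H$.
\end{prop}

\begin{proof}
Let $M=H\cap H_w$ and let $\cZ$ be the set of walls with finite $M$-orbit. It contains $y$ and $w$, and it is preserved by $z$ and $z'$, both of which commensurate $M$. By Lemma \ref{lemma.symmetry}, the integers $p=\phi_\cZ(z)$ and $p'=\phi_\cZ(z')$ are positive. Let $g_1y,\ldots,g_{p'}y$ represent the $\langle z'\rangle$-orbits in $\cZ$ crossed by $z'$.

Suppose the proposition fails. Then each of these orbits contains at most one wall parallel to $y$. So there is a $j_0\geq0$ such that, for $j\geq j_0$, the wall $z'^jg_iy$ contains $o$ and is not parallel to $y$. By Lemma \ref{lemma.dichotomy} it is crossed by $z$. Let $a=a(i,j)\geq0$ be the largest integer such that it contains $z^ao$.

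{\it Step 1: We show that $p'j-p\,a(i,j)\rightarrow\infty$ as $j\rightarrow\infty$.} Put $\gamma=z'^jg_i$. By Lemma \ref{lemma.symmetry}, $z$ crosses $\gamma^{-1}y$. Let $-b$ be the largest integer with $z^{-b}o\in\gamma^{-1}y$. For fixed $c$ we have $\gamma z^{-c}o\notin y$ when $j\gg0$, because $z'$ crosses $y$. Hence $b\rightarrow\infty$.

Let $\delta=z^{-a}\gamma z^{-b}$. Both $\delta y$ and $\delta^{-1}y$ separate $o$ from $zo$, so this pair of walls takes finitely many values. For each value fix one element $\delta_0$ realizing it. Then
$$
\gamma=z^a\,h\,\delta_0\,z^b\quad\mbox{with } h\in M_0:=H\cap H_{\delta_0y}.
$$
The wall $\delta_0y$ lies in $\cZ$ and is crossed by $z$. So $M_0$ has rank $\rho-1$ and contains a subgroup of finite index in $M$. Thus $M_0$ is commensurable with $M$, and $\cZ$ is the set of walls with finite $M_0$-orbit. In particular $h$ preserves $\cZ$ and $\phi_\cZ(h)=0$.

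Similarly, $\delta_0^{-1}\cZ$ is the set of walls with finite orbit under the open subgroup $\delta_0^{-1}M_0\delta_0$ of $H$. It is therefore preserved by $z$. It contains the wall $\delta_0^{-1}y$, which $z$ crosses, so $\phi_{\delta_0^{-1}\cZ}(z)\geq1$. Computing $n_\cZ(o,\gamma o)$ from the two expressions for $\gamma$ gives
$$
p'j+n_\cZ(o,g_io)=pa+n_\cZ(o,\delta_0o)+b\,\phi_{\delta_0^{-1}\cZ}(z).
$$
Since $g_i$ and $\delta_0$ range over finite sets, Step 1 follows.

{\it Step 2: We count walls.} Fix $\beta>p+p'j_0$. By Step 1, for large $J$ we have $p\,a(i,j)\leq p'J-\beta$ whenever $j_0\leq j\leq J$. The corresponding $p'(J-j_0+1)$ walls are distinct. On the other hand, for each $a$ exactly $p$ walls of $\cZ$ separate $z^ao$ from $z^{a+1}o$. Hence
$$
p'(J-j_0+1)\leq p'J-\beta+p,
$$
which contradicts the choice of $\beta$.
\end{proof}

\subsection{The Structure of Cones}

\begin{thm} \label{thm.cone}
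If $(G,W,S)$ is a cone, then $G$ is crystallographic.
\end{thm}

\begin{proof}
The case $S=W$ is trivial, so we retain the notation above.

{\it Step 1: We show that the commensurator $G_1$ of $H$ has finite index.} If $z$ crosses $gy$, then it crosses $g^{-1}y$ by Lemma \ref{lemma.symmetry}. Proposition \ref{prop.commensurate}, applied to $g^{-1}y$, shows that a power of $z$ commensurates $H_{gy}$. So the walls crossed by $z$ lie in finitely many parallel classes. By Lemma \ref{lemma.dichotomy} the walls containing $o$ lie in finitely many classes, say $c$. The same holds at every vertex, and any finite set of walls has a common vertex. Hence there are only $c$ classes.

{\it Step 2: Let $\cZ=G_1y$ and $\phi=\phi_\cZ:G_1\rightarrow\bZ$. We show that $H$ has finite index in $\ker\phi$.} By Lemma \ref{lemma.basic}(3), $\phi(H)=0$. The function $f(v)=n_\cZ(o,v)$ is increasing and satisfies $f(gv)=f(v)+\phi(g)$ for $g\in G_1$.

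If $\phi=0$, then $f$ takes finitely many values. Every wall in $\cZ$ then separates a vertex where $f$ is minimal from one where it is maximal, so $\cZ=G_1/H$ is finite.

Suppose $\phi\neq0$. There is a $C$ with $|f|\leq C$ on the ends of the edges cut by $y$. Hence $f\leq C$ on $y$ and $f\geq-C$ off $y$. Choose $t\in S\cap G_1$ with $\phi(t)>C$. For $g\in\ker\phi$ we get $gt^{-1}o\in y$ and $gto\notin y$. So $g^{-1}y$ is one of the finitely many walls separating $t^{-1}o$ from $to$.

{\it Step 3: We complete the proof.} We may assume $\phi\neq0$. By Step 2, $\ker\phi$ is crystallographic. Let $N_1$ be its largest compact normal subgroup, and let $\Lambda_1\cong\bZ^\rho$ be a characteristic subgroup of finite index in $(\ker\phi)/N_1$.

Intersect $\Lambda_1$ with the image of $S\cap G_1$. The resulting monoid is finitely generated by (C2). Its nontrivial elements have positive degree, and it contains powers of all the $a_i$. So the real cone it spans meets $\{\deg\leq1\}$ in a compact subset of $\Lambda_1\otimes\mathbb{R}$ with nonempty interior. By (\ref{eqn.conj}), the map $a\mapsto t^{-1}at$ sends this subset into itself. Its powers are therefore bounded integer matrices, and it has finite order $j$. Then $\Lambda_1$ and $t^j$ generate an abelian subgroup of finite index in $G_1/N_1$. Thus $G_1$, and hence $G$, is crystallographic.
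\end{proof}

\section{Differential Operators and a Ramsey Lemma} \label{section.tools}

We collect here the linear algebra needed to extract a cone from a graded ring. Let $Q$ be a $\bZ$-graded $k$-algebra whose nonzero homogeneous elements are invertible, and let $F$ be a field of finite transcendence degree over $k$. All $F$-$Q$-bimodules are graded.

For such bimodules $M,M'$, the space $\Hom_Q(M,M')_n$ of maps of degree $n$ is an $F\otimes_kF$-module via $(a\otimes b)x=a\circ x\circ b$. For $g=(\gamma,n)\in\Aut_kF\times\bZ$, let $\mathfrak{m}$ be the kernel of $a\otimes b\mapsto a\gamma(b)$. We write $\Diff_g(M,M')$ for the set of $x$ killed by some $\mathfrak{m}^{j+1}$, and we call the least such $j$ the {\it order} of $x$. The maps of order zero are the {\it $g$-semilinear} maps. Composition sends $\Diff_g\times\Diff_h$ to $\Diff_{gh}$, and orders are subadditive. If $\Diff_g(M,M')\neq0$, then it contains a nonzero semilinear map.

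\begin{lemma} \label{lemma.diff}
Let $M$ be a simple $F$-$Q$-bimodule, let $\Delta$ be its ring of endomorphisms of degree zero, and let $Z$ be the centre of $\Delta$. Then $B=\Diff_1(M,M)$ is a ring of differential operators over $(\Delta,F)$. For the order filtration, $\operatorname{gr}B=\Delta[\xi_1,\ldots,\xi_r]$ with the $\xi_i$ central. In particular $B$ is a noetherian domain.
\end{lemma}

\begin{proof}
Let $B_j$ consist of the elements of order at most $j$. The map $x\mapsto[x,-]$ embeds the $\Delta$-bimodule $B_1/\Delta$ in
$$
\Der_k(F,\Delta)=\Delta\otimes_Z\Der_k(F,Z).
$$
Every subbimodule has the form $\Delta\otimes_Z\mathfrak{g}$ for a subspace $\mathfrak{g}\subset\Der_k(F,Z)$. So we can choose $x_1,\ldots,x_r\in B_1$ lifting a basis of $\mathfrak{g}$, and $\lambda_j\in F$, with $[x_i,\lambda_j]=\delta_{ij}$.

An element of $B$ commuting with all $\lambda_j$ lies in $\Delta$. Otherwise, repeated commutators with $F$ would produce such an element of order exactly one, and there is none. By the Jacobi identity it follows that $[x_i,\Delta]\subset\Delta$ and $[x_i,x_j]\in\Delta$.

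The operators $\partial_j=[-,\lambda_j]$ commute, are locally nilpotent, and act on the monomials $x^\alpha$ as partial derivatives. Hence the monomials are independent over $\Delta$. If $0\neq b\in B$ and $|\alpha|$ is maximal with $\partial^\alpha b\neq0$, then $\partial^\alpha b\in\Delta$. Subtracting $(\partial^\alpha b)x^\alpha/\alpha!$ and repeating shows that the monomials with $|\alpha|\leq j$ span $B_j$.
\end{proof}

\begin{lemma} \label{lemma.extend}
Let $\Kb$ be algebraic over $F$, let $M$ be an $F$-$Q$-bimodule, and put $\overline{M}=\Kb\otimes_FM$. Let $g=(\gamma,n)\in\Aut_k\Kb\times\bZ$, and let $\mathfrak{m}'=\mathfrak{m}\cap(\Kb\otimes_kF)$. Then restriction to $M$ identifies the elements of order at most $j$ in $\Diff_g(\overline{M},\overline{M})$ with the elements of $\Hom_Q(M,\overline{M})_n$ killed by $\mathfrak{m}'^{\,j+1}$. Moreover, $x(a\otimes v)$ lies in the $\Kb$-span of $x(1\otimes Fv)$.
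\end{lemma}

\begin{proof}
Since $\Kb/F$ is separable and algebraic, the map
$$
(\Kb\otimes_kF)/\mathfrak{m}'^{\,j+1}\rightarrow(\Kb\otimes_k\Kb)/\mathfrak{m}^{j+1}
$$
is an isomorphism. Surjectivity gives the last assertion, and hence the injectivity of restriction. Conversely, through this isomorphism $\Kb\otimes_k\Kb$ acts on any $x'$ killed by $\mathfrak{m}'^{\,j+1}$. The formula $x(a\otimes v)=((1\otimes a)x')(v)$ defines the required extension.
\end{proof}

After extending scalars, a domain may acquire zero divisors, so its support need not be a monoid. The next lemma circumvents this difficulty.

A {\it system} consists of an infinite set $J\subset\mathbb{N}$, vector spaces $V_j$ $(j\in J)$ over a division ring, and sets $\bA_{ij}$ of linear maps $V_i\rightarrow V_j$ for $i<j$. The maps are written on the right, and we require $\bA_{ij}\bA_{jl}\subset\bA_{il}$. We write $U\bA_{ij}$ for the span of the images of $U$. The system is {\it perfect} if every infinite $J'\subset J$ contains an $l$ with
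$$
V_l=\sum_{j\in J',\ j<l}V_j\bA_{jl}.
$$
In that case the equation holds for all but finitely many $l\in J'$, as one sees by applying the definition to the set of exceptions.

\begin{lemma} \label{lemma.ramsey}
Suppose all spaces of a perfect system have the same finite dimension $q$. Then $V_j\bA_{jl}=V_l$ for all $j<l$ in some infinite subset of $J$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. Perfectness is preserved when $J$ is replaced by an infinite subset. By Ramsey's theorem it therefore suffices to find one such pair.

Call a set $j_1<\cdots<j_q<l$ good if $V_l=\sum_aV_{j_a}\bA_{j_al}$. At most $q$ summands are ever needed, so every infinite set contains a good set. By Ramsey's theorem we may assume all such sets are good. Let $j_1,\ldots,j_q$ be the first elements of $J$, remove them, and put $U^a_l=V_{j_a}\bA_{j_al}$. The $U^a$ are subsystems with sum $V$. If some $U^a_l$ equals $V_l$ we are done, so assume otherwise.

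Let $U$ be one of the $U^a$, and shrink $J$ so that $\dim U_l$ is constant. If $U$ is not perfect then, after shrinking $J$, the subsystem $\sum_{j<l}U_j\bA_{jl}$ is everywhere smaller than $U$. Replace $U$ by it and repeat. We reach a perfect subsystem $U'^a\subset U^a$ of constant dimension less than $q$, such that all sufficiently long composites of the given maps send $U^a$ into $U'^a$. By induction we may shrink $J$ so that $U'^a_j\bA_{jl}=U'^a_l$ for all $j<l$.

Do this for each $a$ in turn and let $U'=\sum_aU'^a$. Then $U'_j\bA_{jl}=U'_l$, and all composites of some fixed length $c$ send $V$ into $U'$. Applying perfectness $c$ times shows that, for large $l$, the images of such composites span $V_l$. So $U'_l=V_l$ for large $l$, and the lemma follows.
\end{proof}

\section{The Structure Theorem} \label{section.structure}

We now prove Theorem \ref{thm.main} and Corollary \ref{cor.global}. Let $A$ be a geometrically noetherian graded domain over $K$ with graded quotient ring $Q$, and let $C$ be the centralizer of $K$ in $D=Q_0$. Put
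$$
W=\Gal(\Kb/K),\qquad\mathbb{G}=\Aut_k\Kb\times\bZ,\qquad\bE=\Kb\otimes_KQ.
$$
Since $K$ is finitely generated, $\gamma(K)$ is commensurable with $K$ for every $\gamma\in\Aut_k\Kb$. So $\mathbb{G}$ is a locally compact group in which $W$, with its Krull topology, is open. The projection to $\bZ$ is called the degree. Each $w\in W$ acts semilinearly on the $\Kb$-$Q$-bimodule $\bE$ by $w\otimes1$.

\subsection{Construction of the Cone}

{\it Step 1: We show that $\bE$ is semisimple of finite length, and that $W$ permutes its isotypic components transitively.} For a finite extension $E/K$, the $E$-$Q$-bimodule $E\otimes_KQ$ is semisimple over $K$, hence over $E$ by separability. Since $\Kb\otimes_KA$ is noetherian, so is $\bE$. This bounds the number of simple summands of $E\otimes_KQ$. Choose $E$ maximizing that number. The summands then remain simple over every finite extension of $E$, and hence over $\Kb$. Transitivity holds because a $W$-stable subbimodule descends to a subbimodule of $Q$.

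Fix a simple summand $\bS=\Kb\otimes_E\bS_E$ of $\bE$, and identify its isotypic component with $\bS^q$. Let $G\subset\mathbb{G}$ be the group of those $g$ for which $\bS$ has a $g$-semilinear automorphism $u_g$. It is open, as it contains $\Gal(\Kb/E)$. If $\Diff_g(\bS,\bS)\neq0$ then $g\in G$. If $g\in G$, then every element of $\Diff_g(\bE,\bE)$ preserves $\bS^q$.

{\it Step 2: We translate the noetherian hypothesis.} For $g=(\gamma,n)\in\mathbb{G}$ let
$$
\bA_g=\{x\in\Diff_g(\bE,\bE):x(\Kb\otimes_KA)\subset\Kb\otimes_KA\}.
$$
Then $\bA_g\bA_h\subset\bA_{gh}$. The space $\Kb\otimes_KA_n$ is the direct sum of its generalized eigenspaces for the right action of $K$. The eigenvalues are $k$-embeddings $K\rightarrow\Kb$, and each of them extends to an automorphism of $\Kb$. By Lemma \ref{lemma.extend}, the map $x\mapsto x(1)$ identifies $\bA_g$ with the generalized eigenspace for $\gamma|_K$.

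Let $g_1,g_2,\ldots\in\mathbb{G}$. The subbimodule of $\Kb\otimes_KA$ generated by all $\bA_{g_j}(1)$ is generated by those with $j\leq i_0$, for some $i_0$. So if $x\in\bA_{g_j}$, then $x(1)$ is a sum of terms $x'(1\otimes a)$ with $x'\in\bA_{g_i}$, $i\leq i_0$ and $a\in A$. Decomposing $1\otimes a$ into homogeneous generalized eigenvectors and comparing components, we obtain
\begin{equation} \label{eqn.noeth}
\bA_{g_j}=\sum_{i\leq i_0}\bA_{g_i}\bA_{g_i^{-1}g_j}\quad\mbox{for all }j.
\end{equation}

{\it Step 3: We define a monoid $S\subset G$ and verify (C1)--(C3) for the subgroup $W\cap G$.} By Lemma \ref{lemma.diff}, $\Diff_1(\bS,\bS)$ has a quotient division ring $\mathbb{F}$. Since $\Diff_g(\bS,\bS)=\Diff_1(\bS,\bS)u_g$, we can form the crossed product $\bigoplus_{g\in G}\mathbb{F}u_g$. Let $V_g=(\mathbb{F}u_g)^q$, a left $\mathbb{F}$-space of row vectors. For $h\in G$, an element of $\bA_h$ restricts to a $q\times q$ matrix on $\bS^q$, and so it maps $V_g$ to $V_{gh}$. Define
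$$
S=\{h\in G:V_1\bA_h=V_h\}.
$$
For any $g$, the condition is equivalent to $V_g\bA_h=V_{gh}$. So $S$ is a monoid, and it contains $W\cap G$.

The set of $g$ of degree $n$ with $\bA_g\neq0$ is a union of double cosets $WgW$, one for each type of composition factor $K\gamma(K)$ of the bimodule $A_n$. The numbers $|WgW/W|$ and $|W\backslash WgW|$ are the left and right dimensions of that factor. This gives (C1), and Lemma \ref{lemma.subexp} gives (C3).

Given a sequence $g_j$ in $S$, consider the system formed by the $V_{g_j}$ and the $\bA_{g_i^{-1}g_j}$. It is perfect, by (\ref{eqn.noeth}) applied to subsequences. Lemma \ref{lemma.ramsey} now gives (C2).

{\it Step 4: We show that $S$ generates $G$.} Let $g\in G$, and let $e_{ab}$ be the matrix units of $\bS^q$, extended by zero to $\bE$. Let $\Phi$ consist of the semilinear maps $e_{ab}$ and $u_ge_{ab}$. The elements $e_{ab}(1)$ lie in $\Kb\otimes_KC$, so they involve only finitely many elements $c_i\in C$. Put
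$$
J=\{a\in A:\varphi(1)a\in\Kb\otimes_KA\mbox{ for all }\varphi\in\Phi\},\qquad J'=\{a\in A_{\geq1}:ac_i\in A\mbox{ for all }i\}.
$$
Then $J$ is a graded right ideal and $J'$ is a graded left ideal. Both are $K$-bimodules, and both are nonzero by Lemma \ref{lemma.subexp}. So there is a nonzero $x\in\bA_h$, for some $h$ of positive degree, with $x(1)\in\Kb\otimes_KJJ'$. After composing $x$ on both sides with elements of $W$, we may assume by Step 1 that its block from $\bS^q$ to $\bS^q$ is nonzero. In particular $h\in G$.

By the last assertion of Lemma \ref{lemma.extend}, $xe_{ab}(1)\in\Kb\otimes_KJ$. Hence $\varphi xe_{ab}(1)\in\Kb\otimes_KA$ for all $\varphi\in\Phi$. So $\bA_h$ and $\bA_{gh}$ contain matrices with exactly one nonzero entry, in any prescribed position. Therefore $h$ and $gh$ lie in $S$.

By Theorem \ref{thm.cone}, $G$ is crystallographic. Step 4 also shows that the degree is nonzero on $G$.

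\subsection{Construction of the Crossed Product}

Choose a compact open normal subgroup $N\subset G$ such that $\widetilde{\Gamma}=G/N$ is finitely generated and virtually abelian. Let $L=\Kb^N$. Then $N=\Gal(\Kb/L)$, and $L$ is commensurable with $K$ because $N$ is commensurable with $W$. We have $\widetilde{\Gamma}\subset\Aut_kL\times\bZ$. Let $\Gamma\subset\Aut_kL$ be its subgroup of degree zero. If $\Gamma$ has rank $s$, then $\widetilde{\Gamma}$ has rank $s+1$.

{\it Step 5: We descend $\bS$ to $L$.} Enlarge $E$ so that it is a finite Galois extension of $L$. Let $\bS_L$ be a simple $L$-$Q$-subbimodule of $\bS_E$. As $\bS=\Kb\,\bS_L$, the bimodule $\bS$ is a direct sum of copies of $\bS_L$ over $L$. Therefore $\bS_L$ has a $\gamma$-semilinear automorphism, again denoted $u_\gamma$, for each $\gamma\in\widetilde{\Gamma}$. Galois descent, as in Step 1, shows that $\Kb\otimes_L\bS_L$ is a finite direct sum of $N$-conjugates of $\bS$. Since $N\subset G$,
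\begin{equation} \label{eqn.isotypic}
\Kb\otimes_L\bS_L\cong\bS^{q'}\quad\mbox{for some }q'.
\end{equation}

The $Q$-module $\bS_L$ has a basis of degree zero, so $\End_Q(\bS_L)\cong M_m(Q)$ for some $m$. Let $\Delta$ and $B$ be attached to $\bS_L$ by Lemma \ref{lemma.diff}. Then $\End_Q(\bS_L)$ contains the crossed product
$$
T=\bigoplus_{\gamma\in\widetilde{\Gamma}}\Diff_\gamma(\bS_L,\bS_L)=\bigoplus_{\gamma\in\widetilde{\Gamma}}Bu_\gamma,
$$
whose part of degree zero is $B*\Gamma$. The summands are generalized eigenspaces for $L\otimes_kL$. So the sum is direct, and every $\bZ$-graded $L$-subbimodule of $T$ is $\widetilde{\Gamma}$-graded.

{\it Step 6: We show that $T$ contains every finite-dimensional $L$-subbimodule $U$ of $\End_Q(\bS_L)_n$.} Let $\sum a_i\otimes x_i\in\Kb\otimes_LU$ be a nonzero eigenvector for the right action of $L$. Extend its eigenvalue to $\gamma\in\Aut_k\Kb$. Then
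$$
a\otimes v\mapsto\sum\gamma(a)a_i\otimes x_i(v)
$$
is a nonzero $(\gamma,n)$-semilinear endomorphism of (\ref{eqn.isotypic}). Hence $(\gamma,n)\in G$. So all eigenvalues are automorphisms of $L$ coming from $\widetilde{\Gamma}$, and $U$ is the sum of the corresponding generalized eigenspaces.

{\it Step 7: We prove Theorem \ref{thm.main}(1).} The bimodule $\bS_L$ is a direct summand of $E\otimes_KQ=Q^p$, where $p=[E:K]$. Thus $\End_Q(\bS_L)=\epsilon M_p(Q)\epsilon$ for an idempotent $\epsilon$ commuting with $L\subset M_p(K)$. Let
$$
R=M_p(A)\cap\epsilon M_p(Q)\epsilon.
$$
This is a graded $L$-bimodule closed under multiplication, and
\begin{equation} \label{eqn.R}
\dim_LR_n\leq\dim_LM_p(K)\cdot\dim A_n.
\end{equation}
By Step 6, $R\subset T$.

Let $\Phi$ be a finite set of homogeneous elements of $\End_Q(\bS_L)$. We claim that $R$ contains a homogeneous element $u$ of positive degree, invertible in $\End_Q(\bS_L)$, with $\Phi u\cup u\Phi\subset R$.

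Let $\epsilon_{ij}$ be the matrix units of $\End_Q(\bS_L)\cong M_m(Q)$. By the Ore conditions there are nonzero homogeneous $c,c'\in A_{\geq1}$ such that $\epsilon_{i1}c$, $\varphi\epsilon_{i1}c$, $c'\epsilon_{1i}$ and $c'\epsilon_{1i}\varphi$ lie in $M_p(A)$ for all $i$ and all $\varphi\in\Phi$. Choose a matrix unit $b\in M_p(k)$ with $\epsilon_{11}cbc'\epsilon_{11}\neq0$. Then
$$
u=\sum_i\epsilon_{i1}cbc'\epsilon_{1i}
$$
has the required properties. Multiplying $u$ on either side by some $u_\gamma$ moves it to degree zero. Thus every element of $M_m(D)$ is both a left and a right fraction over $B*\Gamma$. Since $M_m(D)$ is artinian, it is the classical quotient ring of $B*\Gamma$. \qed

\subsection{The Growth of $A$}

We now prove Theorem \ref{thm.main}(2). The endomorphism rings of $\bE$ and of $\Kb\otimes_L\bS_L$ are $\Kb\otimes_KC$ and $\Kb\otimes_L\Delta$. By Step 1 and (\ref{eqn.isotypic}), each is finite-dimensional exactly when that of $\bS$ is. So $\dim_KC<\infty$ if and only if $\dim_L\Delta<\infty$.

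{\it Step 8: We bound the growth from below.} Let $\Lambda\subset\widetilde{\Gamma}$ be a free abelian subgroup of finite index. Identify $\Lambda\cap\Gamma$ with $\bZ^s$. Let $U$ be the $L$-bimodule generated by the elements $u_\sigma$ and $x_iu_\sigma$ with $\sigma\in\{0,1\}^s$. It is finite-dimensional. By Step 7, $\{a\in R_{\geq1}:Ua\subset R\}$ is a nonzero graded $L$-bimodule. So it contains a nonzero $a\in Bu_\gamma$ for some $\gamma$. Replacing $a$ by a power, we assume $\gamma\in\Lambda$. In the same way, given a finite-dimensional $L$-subspace $U'\subset\Delta$, there is a nonzero $\widetilde{\Gamma}$-homogeneous $a'$ with $U'a'\subset R$.

Consider the products
$$
a'\,(b_1u_{\sigma_1}a)\cdots(b_ju_{\sigma_j}a),\qquad b_i\in\{1,x_1,\ldots,x_r\},\quad\sigma_i\in\{0,1\}^s.
$$
Their degrees in $\widetilde{\Gamma}$ take $(j+1)^s$ values. Fix the $\sigma_i$ and pass to symbols in $\operatorname{gr}T=\Delta[\xi_1,\ldots,\xi_r]*\widetilde{\Gamma}$. Conjugation by each $u_\gamma$ preserves the span of the $\xi_i$ over the centre of $\Delta$. So each symbol is a product of at most $j$ central linear forms with one fixed nonzero element, and these products of linear forms span all polynomials of degree at most $j$.

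We thus obtain $(j+1)^s\binom{j+r}{r}$ elements which are left independent over $\Delta$. Multiplying them on the left by a basis of $U'$ gives
$$
\dim_LR_{\deg a'+j\deg a}\geq\dim_LU'\cdot(j+1)^s\binom{j+r}{r}.
$$
The element $a$ does not depend on $U'$. By (\ref{eqn.R}), $\limsup(\dim A_n)/n^{r+s}$ is positive, and it is infinite if $\dim_L\Delta$ is.

{\it Step 9: We bound the growth from above when $\dim_L\Delta<\infty$.} Let $A$ be generated by $A_{\leq e}$. As in Step 2, an element of $\bA_g$ with $\deg g=n\geq1$ is a sum of products of at most $n$ elements of spaces $\bA_h$ with $\deg h\leq e$. So its order is $O(n)$.

By Lemma \ref{lemma.extend} and (\ref{eqn.isotypic}), the operators of order at most $j$ in $\Diff_1(\bS,\bS)$ form a space of dimension at most $\dim_LB_j=O(j^r)$. Every simple summand of $\bE$ is a $W$-conjugate of $\bS$. Hence $\dim_{\Kb}\bA_g=O(n^r)$, uniformly in $g$.

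Let $\Omega$ be the compact set of $h\in G$ with $\deg h\leq e$ and $\bA_h\neq0$. A nonzero product of operators has a chain of nonzero blocks between isotypic components of $\bE$. Moving each of these components to $\bS^q$ by an element of $W$, we see that $\bA_g\neq0$ implies $g\in W\Omega^nW$. Since $\widetilde{\Gamma}$ is virtually abelian of rank $s+1$, the elements of degree $n$ in this set form $O(n^s)$ cosets $gW$. Finally, $\dim A_n$ is the sum of $\dim_{\Kb}\bA_g$ over these cosets. So $\dim A_n=O(n^{r+s})$. \qed

\begin{proof}[Proof of Corollary \ref{cor.global}]
Theorem \ref{thm.main} applies by Lemma \ref{lemma.uncountable}. Let $X^+$ be the normalization of $X$ in $\Kb$. If $(\gamma,n)\in S$, then $K\gamma(K)$ is the function field of a component of the support of $\cA_n$. This component is finite over both copies of $X$, so its normalization in $\Kb$ agrees with that of either copy. Hence $\gamma$ acts on $X^+$, and therefore so does $G$.

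Choose an open normal subgroup $N'$ of $N$ contained in $W$. Let $X'$ be the normalization of $X$ in $\Kb^{N'}$, and let $Y$ be the quotient of this quasi-projective variety by $N/N'$. Then $Y=X^+/N$ has function field $L$, and $G/N$ acts on it.
\end{proof}

\section{Examples and Fibrations of Relative Dimension One} \label{section.applications}

We first show that the foliation and the group in Theorem \ref{thm.main} can be prescribed, at least when the group is split and the crossed product is untwisted.

\begin{prop} \label{prop.converse}
Let $L/k$ be finitely generated, and let $\Gamma=\bZ^s\rtimes H\subset\Aut_kL$ with $H$ finite. Let $\mathfrak{g}\subset\Der_kL$ be a $\Gamma$-stable $L$-subspace closed under the bracket, and let $B$ be the ring of operators generated by $L$ and $\mathfrak{g}$. Then there is a geometrically noetherian graded domain over $L^H$ whose function field is Morita equivalent to the quotient ring of $B\rtimes\Gamma$.
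\end{prop}

\begin{proof}
Let $\Pi\subset\mathbb{R}^s$ be an $H$-stable lattice polytope with $0$ in its interior. Put
$$
\widetilde{A}=\bigoplus_{n\geq0}\ \bigoplus_{\sigma\in n\Pi\cap\bZ^s}B_n\,\sigma\,t^n\subset(B\rtimes\bZ^s)[t],\qquad A=\widetilde{A}^H.
$$
Let $F\supset k$ be a field. The Rees ring of $B\otimes_kF$ is noetherian. So is its skew monoid ring over the finitely generated commutative monoid of pairs $(\sigma,n)$ with $\sigma\in n\Pi$. The ring $\widetilde{A}\otimes_kF$ is the part of degree zero for a $\bZ$-grading of this ring, so it is noetherian. By averaging, the same holds for $A\otimes_kF$.

The function field of $A$ is the fixed ring of $H$ in the quotient division ring of $B\rtimes\bZ^s$. This is the corner of the quotient ring of $B\rtimes\Gamma$ at the idempotent $|H|^{-1}\sum_{h\in H}h$. The idempotent is full, because $L\rtimes H$ is simple.
\end{proof}

Finally we return to the relative dimension of Theorem \ref{thm.vdb}. No regularity of the fibration and no bound on the genus of its fibre is assumed.

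\begin{cor} \label{cor.curves}
Let $A$ be a geometrically noetherian graded domain over $K$ with $\dim A_n=O(n)$. Then either the centre of $D$ contains a copy of a field commensurable with $K$, or $D$ is Morita equivalent to the quotient ring of one of
$$
\Theta[x;\delta],\qquad\Theta[t^{\pm1};\sigma],\qquad\Theta*(\bZ/2*\bZ/2).
$$
Here $\Theta$ is a finite-dimensional central simple algebra over a finitely generated field of the same transcendence degree as $K$.

If $k$ is algebraically closed and $K$ is the function field of a curve, then in the second case $D$ is isomorphic to $k(Y)(x;\delta)$, to $k(Y)(t;\sigma)$, or to the fixed ring of an involution of $k(Y)(t;\sigma)$ inverting $t$, for some curve $Y$.
\end{cor}

\begin{proof}
By Theorem \ref{thm.main}(2), $r+s\leq1$. If $r=s=0$, then $\Gamma$ is finite and $L^\Gamma$ is central in $M_m(D)$. Otherwise $\Delta$ is finite-dimensional over $L$. Let $Z$ be its centre, and let $\Gamma_0$ be the largest finite normal subgroup of $\Gamma$. Since $\Gamma_0$ acts faithfully on $Z$, the ring $\Theta=\Delta*\Gamma_0$ is central simple over $Z^{\Gamma_0}$.

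If $r=1$, then $\Gamma=\Gamma_0$ acts semilinearly on the line $Z\xi_1$. By Hilbert's Theorem 90 this line has an invariant generator. A lift $x\in B_1$ of it satisfies $[x,\Theta]\subset\Theta$, so $B*\Gamma=\Theta[x;\delta]$. If $s=1$, then $B*\Gamma=\Theta*(\Gamma/\Gamma_0)$, and $\Gamma/\Gamma_0$ is infinite cyclic or infinite dihedral.

In the case of a curve, Tsen's theorem shows that $\Theta$ is a matrix ring over a field $k(Y)$. After changing $\delta$ and the automorphisms by inner ones, we may replace $\Theta$ by $k(Y)$ up to Morita equivalence. In the dihedral case Tsen's theorem also splits the two quaternion algebras $k(Y)*\bZ/2$. The crossed product is then $k(Y)[t^{\pm1};\sigma]\rtimes\bZ/2$, and its quotient ring is Morita equivalent to the stated fixed ring. Morita equivalent division rings are isomorphic, whence the result.
\end{proof}

\end{document}
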